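\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\HH}{\mathsf{HH}}
\DeclareMathOperator{\Inf}{\mathsf{Inf}}
\DeclareMathOperator{\Res}{\mathsf{Res}}
\newcommand{\Db}{{\rm D}^{\rm b}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\reg}{\mathcal O}
\newcommand{\sym}{\mathfrak S}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fc}{\mathfrak c}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
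\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A converse of the McKay correspondence]{A converse of the derived McKay correspondence for symmetric quotients and Kummer stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety with trivial canonical bundle and $n\ge 2$. We prove that $[X^n/\sym_n]$ is derived equivalent to a smooth projective variety if and only if $X$ is a surface. The same holds for generalised Kummer stacks. The obstruction comes from the Bochner principle and applies to stacks whose Serre functor is a shift. We also show that two abelian varieties of any dimension are derived equivalent if and only if their Kummer stacks are.
\end{abstract}
\maketitle

\section{Introduction}

If a finite group $G$ acts on a smooth projective variety $Z$, one would like to know whether $\Db([Z/G])$ is the derived category of some smooth projective variety. The McKay correspondence gives a positive answer in many cases. Its best known instance concerns the symmetric quotient stacks $\cS^nX=[X^n/\sym_n]$ and is due to Bridgeland, King and Reid \cite{BKR} and Haiman \cite{Hai}:

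\emph{If $X$ is a smooth projective surface, then $\cS^nX$ is derived equivalent to the Hilbert scheme $X^{[n]}$.}

For $\dim X\ge 3$ the quotient $X^n/\sym_n$ has no crepant resolution. This does not decide the question, because an orbifold without a crepant resolution can still be derived equivalent to a variety; see Remark \ref{noresolution}.

Krug and Sosna \cite[Sect.\ 5]{KS} found a first obstruction. If $\omega_Z$ is trivial and some element of $G$ with a fixed point acts non-trivially on the volume form, then $[Z/G]$ is not derived equivalent to a variety. This rules out $\cS^nX$ when $\omega_X$ is trivial and $\dim X$ is odd. In even dimension the Serre functor of $\cS^nX$ is a shift and their argument does not apply. The algebra $H^*(\reg)$ is not an obstruction either: for a strict Calabi--Yau fourfold $X$ there is a smooth eightfold with the same $H^*(\reg)$ as $\cS^2X$; see \cite{Kru}.

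We settle the even-dimensional case, with no assumption on the holonomy or the fundamental group of $X$.

\begin{theorem}\label{symthm}
Let $X$ be a smooth projective variety of positive dimension with trivial canonical bundle and let $n\ge2$. Then $\cS^nX$ is derived equivalent to a smooth projective variety if and only if $\dim X=2$.
\end{theorem}

The second series studied in \cite{KS} consists of the generalised Kummer stacks $\cK_{n-1}A=[(A\otimes\Lambda)/\sym_n]$, where $A$ is an abelian variety and $\Lambda$ is the root lattice of $\sym_n$. For an abelian surface they are derived equivalent to the generalised Kummer varieties \cite[Lem.\ 6.2]{Mea}. Our next result covers all irreducible Weyl groups.

\begin{theorem}\label{kumthm}
Let $A$ be an abelian variety of dimension at least three, $\Lambda$ a lattice, and $G\subset\GL(\Lambda)$ a finite subgroup which acts irreducibly on $\Lambda\otimes\C$ and is not contained in $\SL(\Lambda)$. Then $[(A\otimes\Lambda)/G]$ is not derived equivalent to any smooth projective variety.
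\end{theorem}

Together with \cite{KS} for elliptic curves, this shows that $\cK_{n-1}A$ is derived equivalent to a variety exactly when $\dim A=2$. Finally, we obtain the derived Torelli theorem for the Kummer stacks $[A/\iota]$, where $\iota=-1$.

\begin{theorem}\label{torelli}
Two abelian varieties $A$ and $A'$ are derived equivalent if and only if $\Db([A/\iota])\cong\Db([A'/\iota])$.
\end{theorem}

The ``only if'' part is due to Stellari \cite{Ste}, who in the other direction obtained an isomorphism of rational Hodge structures. The ``if'' part was known for surfaces \cite{HLOY} and in odd dimension \cite[Sect.\ 5.5]{KS}.

The obstruction works as follows. On a variety with trivial canonical bundle, holomorphic forms and polyvector fields act on cohomology. They are parallel, so every relation between them which holds on the powers of a K\"ahler class holds on all of cohomology. On $\cS^nX$, a class of degree $j$ acts on a cycle of length $k$ with the factor $k^{1-j/2}$. For $j=\dim X\neq2$ this destroys the relations which hold on the untwisted sector. The main difficulty is that a derived equivalence need not preserve holomorphic forms, K\"ahler classes or sectors. We deal with this by studying the infinitesimal symmetries of the Hochschild homology of $\cS^nX$.

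The use of Hochschild structures to compare varieties with trivial canonical bundle goes back to Huybrechts and Nieper-Wi\ss kirchen \cite{HN}. The idea of transporting Lefschetz operators along an equivalence by means of the action of $\HH^*$ on $\HH_*$ is due to Taelman \cite{Tae}; see \cite{Lei} and \cite{Abu} for recent developments. The orthogonal Lie algebra of an abelian variety, used for Theorems \ref{kumthm} and \ref{torelli}, comes from \cite{GLO}. We do not characterise all quotient stacks which are derived equivalent to varieties, and we do not treat $\cS^nX$ when $\omega_X$ is a non-trivial torsion bundle.

Section 2 recalls the Hochschild structure of varieties and quotient stacks. Section 3 studies its symmetries for $\cS^nX$. In Section 4 we derive the constraints which hold on a variety, and in Section 5 we prove the three theorems. The appendix computes the action on the twisted sectors of $\cS^nX$.

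\smallskip
\textbf{Conventions.} We work over $\C$. Varieties are smooth and projective, and functors are derived and $\C$-linear. Equivalences are Fourier--Mukai transforms by \cite{Kaw}. Commutators, tensor products and symmetric powers follow the Koszul sign rule.

\section{Preliminaries}

\subsection{Hochschild structure of varieties}
Let $Z$ be a variety of dimension $N$. We grade $H(Z)=H^*(Z,\C)$ by $H_k(Z)=\bigoplus_{p-q=k}H^{p,q}(Z)$, and the \emph{degree} of a class always refers to this grading. Set
\[
R^{a,b}(Z)=H^b(Z,\textstyle\bigwedge^aT_Z),\qquad R^j(Z)=\bigoplus_{a+b=j}R^{a,b}(Z).
\]
The graded commutative algebra $R(Z)$ acts on $H(Z)$ by contraction, with $R^{a,b}$ mapping $H^{p,q}$ to $H^{p-a,q+b}$. The HKR isomorphisms twisted by $\sqrt{\td}$ identify this algebra and module with $\HH^*(Z)$ and $\HH_*(Z)$ \cite{CRV}. Under this identification a Fourier--Mukai transform induces the usual cohomological transform \cite{MS}, which is rational. See also \cite[Sect.\ 2.2]{Tae}.

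Now assume that $\omega_Z$ is trivial, with volume form $\Omega$. Then $H(Z)$ is the free $R(Z)$-module generated by $\Omega$, and we regard $R=R(Z)$ as a subalgebra of $\End H(Z)$. For an operator $r$ we write $\bar r$ for its complex conjugate. Thus $\bar R^{a,b}$ maps $H^{p,q}$ to $H^{p+b,q-a}$. The formula
\begin{equation}\label{pairing}
\bar s\,r\,\Omega=\langle\bar s,r\rangle\,\Omega\qquad(r,s\in R^j)
\end{equation}
defines a pairing which is perfect by Serre duality. It pairs $\bar R^{a,b}$ with $R^{b,a}$.

A \emph{symmetry} is a degree preserving endomorphism $\delta$ of $H(Z)$ with $[\delta,R]\subset R$ and $[\delta,\bar R]\subset\bar R$. A K\"ahler class gives the \emph{Lefschetz action} of $\sltwo$ on $H(Z)$. For this action $H^{p,q}$ has weight $p+q-N$ and $R^{a,b}$ has weight $b-a$.

\begin{lemma}\label{basic}
The Lefschetz action is by symmetries. Moreover, $[\bar R^1,R]\subset R$.
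\end{lemma}

\begin{proof}
The commutator of the wedge product with a $(1,0)$-form and the contraction with a polyvector is again a contraction. Hence the Lefschetz operator normalises $R$, and so does every holomorphic one-form. The weight operator normalises $R$ as well, and it has trace zero on $R\cong H(Z)$. So the line $\bigwedge^{\dim R}R\subset\bigwedge^{\dim R}\End H(Z)$ is spanned by a highest weight vector of weight zero. It is therefore invariant, which means that $\sltwo$ normalises $R$. As the action is real, it normalises $\bar R$. Finally, the holomorphic one-forms generate $\bar R^1$ as an $\sltwo$-module.
\end{proof}

In particular $[\bar\eta,\xi]=\langle\bar\eta,\xi\rangle$ for $\xi,\eta\in R^1$, so $R^1\oplus\bar R^1$ generates a Clifford algebra.

\subsection{Quotient stacks}\label{stacks}
Let $\cX=[Z/G]$. For $g\in G$ with graph $\Gamma_g$, set $\HH_*(Z,g)=H^{-*}(Z\times Z,\reg_\Delta\otimes\reg_{\Gamma_g})$. This is an $\HH^*(Z)$-module on which $r$ and $g\cdot r$ act in the same way. We use the following form of the orbifold decomposition \cite{Bar}, \cite{ACH}. There is an isomorphism of $\HH^*(Z)^G$-modules
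\[
\HH_*(\cX)\cong\Big(\bigoplus_{g\in G}\HH_*(Z,g)\Big)^G,
\]
and restriction to the fixed locus is an isomorphism $\HH_*(Z,g)\cong\HH_*(Z^g)$. We thus identify $\HH_*(\cX)$ with $H(\cX):=(\bigoplus_gH(Z^g))^G$. The summand belonging to a conjugacy class is called a \emph{sector}.

The projection to $H(Z^g)$ is restriction to $[Z^g/\langle g\rangle]$ followed by evaluation of characters at $g$. In other words, it is $\sum_\zeta\zeta\cdot(F_{g,\zeta})_*$, where $F_{g,\zeta}\colon\Db(\cX)\to\Db(Z^g)$ takes the $\zeta$-eigenspace of $g$ on the restriction. We define complex conjugation on $H(\cX)$ by $(x_g)\mapsto(\overline{x_{g^{-1}}})$.

Assume that $\omega_\cX$ is trivial. Then the Serre functor is a shift, so $H(\cX)$ is free over $R(\cX):=\HH^*(\cX)$, generated by the volume form. The algebra $\bar R(\cX)$, the pairing (\ref{pairing}) and symmetries are defined as before.

\begin{lemma}\label{transport}
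Let $\omega_\cX$ be trivial and let $\Phi\colon\Db(Y)\to\Db(\cX)$ be an equivalence, where $Y$ is a variety. Then $\omega_Y$ is trivial and $\dim Y=\dim\cX$. The isomorphism $\Phi_*\colon H(Y)\to H(\cX)$ preserves degrees, commutes with conjugation and identifies $R(Y)$ with $R(\cX)$.
\end{lemma}

\begin{proof}
Equivalences preserve the Serre functor and the pair $(\HH^*,\HH_*)$. Each $F_{g,\zeta}\circ\Phi$ is a Fourier--Mukai transform between varieties, so it is real on cohomology. Since $F_{g^{-1},\bar\zeta}=F_{g,\zeta}$, the map $\Phi_*$ commutes with conjugation.
\end{proof}

\subsection{Symmetric quotient stacks}
Let $X$ be a variety with trivial canonical bundle, and write $V=H(X)$ and $B=R(X)$. For $a\in B$ set $\hat a=\sum_ia_i\in R(X^n)^{\sym_n}$, where the index $i$ refers to the $i$-th tensor factor. The sectors of $\cS^nX$ are indexed by the partitions $\lambda=(\lambda_1,\dots,\lambda_\ell)$ of $n$. Let $m_k(\lambda)$ be the number of parts equal to $k$.

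\begin{lemma}\label{sectors}
The sector of $\lambda$ can be identified, compatibly with degrees and conjugation, with
\[
H_\lambda=\bigotimes_k{\rm Sym}^{m_k(\lambda)}V\subset V^{\otimes\ell}
\]
in such a way that, for $a\in B^j$, the class $\hat a$ acts by $\sum_{i=1}^\ell\lambda_i^{1-j/2}\,a_i$.
\end{lemma}

The decomposition as a graded vector space is known, even for dg categories \cite{BFK}, \cite{ABL}, \cite{Nor}. What matters here is the comparison of the module structure with the real structure. The proof is given in the appendix.

\section{Symmetries of symmetric quotients}\label{symsect}

\subsection{Operators of order one}
In this section $X$ has trivial canonical bundle and even dimension $d\ge4$, and $n\ge2$. We write $H=H(\cS^nX)$ and $R=R(\cS^nX)$. Let $H^u=H_{(1^n)}$ be the untwisted sector and $H^t$ the sum of the other sectors. The top degree of $H_\lambda$ is $\ell d$, and this piece is spanned by $v_\lambda=\Omega^{\otimes\ell}$. Set $v=\Omega^{\otimes n}$.

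The subalgebra $U=(B^{\otimes n})^{\sym_n}\subset R$ is generated by the $\hat a$, and $H^u=Uv=\bar U\bar v$. We write $\hat{\bar a}$ for the conjugate of $\hat a$. By Lemma \ref{basic}, a K\"ahler class on $X$ gives an action of $\SL_2$ on $V$ and $B$. We denote this group by $\SL_2^X$ and let it act on each $H_\lambda$ factorwise. It normalises $U$ and $\bar U$.

Let $\alpha\in B^{0,d}$ be the product with $\bar\Omega$, let $\beta\in B^{d,0}$ satisfy $\beta\Omega=1$, and put $\theta=\alpha\beta$. The Weyl element of $\SL_2^X$ exchanges $B^{a,b}$ and $B^{b,a}$, hence the lines spanned by $\alpha$ and $\beta$. The class $\theta$ is $\SL_2^X$-invariant.

On $V$, the commutator $[\bar\alpha,\beta]$ is $1$ on $H^{d,*}$, $-1$ on $H^{0,*}$ and zero on the other Hodge components. The commutator $[\bar\theta,\theta]$ is $1$ on $\Omega$, $-1$ on $\bar\Omega$ and zero on the other Hodge components. Put $E=\hat{\bar\alpha}$ and $F=\hat\beta$. On $H_\lambda$ we have
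\begin{equation}\label{commutators}
[E,F]=\sum_i\lambda_i^{2-d}[\bar\alpha,\beta]_i,\qquad h:=[\hat{\bar\theta},\hat\theta]=\sum_i\lambda_i^{2-2d}[\bar\theta,\theta]_i .
\end{equation}
On $H^u$ both pairs generate a copy of $\sltwo$. In particular,
\begin{equation}\label{EFF}
EF^2v=2(n-1)Fv .
\end{equation}

\begin{definition}
A degree preserving linear map $\delta\colon H^u\to H$ has \emph{order one} if $[[\delta,r],s]=0$ whenever $r,s\in U$ or $r,s\in\bar U$.
\end{definition}

Since $R$ is graded commutative, the restriction of a symmetry to $H^u$ has order one, and so do its components with values in $H^u$ and $H^t$. Maps of order one are preserved by $\SL_2^X$ and by conjugation. For $r\in U$ the map $[\delta,r]$ is $U$-linear, so it is determined by its value on $v$.

\subsection{Invariance of the untwisted sector}

\begin{prop}\label{nomixing}
Every map $\varepsilon\colon H^u\to H^t$ of order one is zero. Hence every symmetry preserves $H^u$.
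\end{prop}

\begin{proof}
Let $\tau=(2,1^{n-2})$. For degree reasons, $\varepsilon v=0$ and $\varepsilon Fv\in\C v_\tau$.

As $\bar\beta^2=0$, the operator $\hat{\bar\beta}{}^n$ vanishes on $H^t$. Its image on $H^u$ contains all holomorphic forms, in particular $F^2v$. Since $[\varepsilon,E]$ commutes with $\hat{\bar\beta}$, we get $[\varepsilon,E]F^2v=0$. Also $\varepsilon F^2v=2F\varepsilon Fv$, because $[[\varepsilon,F],F]=0$. Now (\ref{EFF}) and (\ref{commutators}) give
\[
(n-1)\,\varepsilon Fv=EF\,\varepsilon Fv=(n-2+2^{2-d})\,\varepsilon Fv .
\]
Thus $\varepsilon Fv=0$ and $[\varepsilon,F]=0$. This holds for every $\varepsilon$. Applying the Weyl element and conjugation, we find $[\varepsilon,E]=0$. So the image of $\varepsilon$ lies in the sum of the eigenspaces of $[E,F]$ with integral eigenvalues.

We show by induction on $j\le2d$ that every $\varepsilon$ commutes with $\hat a$ for $a\in B^j$. By conjugation, it then commutes with $\hat{\bar a}$ too. We have to prove that $y=\varepsilon\hat av$ is zero. If $b\in B^i$ with $0<i<j$, then $\hat{\bar b}\hat av=\hat cv$ for some $c\in B^{j-i}$. By induction,
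\begin{equation}\label{killed}
\hat{\bar b}\,y=0 .
\end{equation}

The degree of $y$ is at least $(n-2)d$. So its components outside $H_\tau$ are multiples of $v_\lambda$ with $\lambda=(3,1^{n-3})$ or $(2,2,1^{n-4})$. The eigenvalues of $[E,F]$ on these vectors are $n-3+3^{2-d}$ and $n-4+2^{3-d}$, which are not integers. Hence $y\in H_\tau$.

Write $y=\sum_{i=0}^{j-d}y_i$ with $y_i\in V_{d-i}\otimes{\rm Sym}^{n-2}V$. The operator $[E,F]$ preserves this decomposition, and its eigenvalues on the piece $i=0$ lie in $2^{2-d}+\Z$. So $y_0=0$. For $i>0$ and $b\in B^i$, the component of (\ref{killed}) in $V_d\otimes{\rm Sym}^{n-2}V$ now reads $(\bar b\otimes1)y_i=0$. As (\ref{pairing}) is perfect, $y_i=0$.

Therefore $\varepsilon$ is $U$-linear and kills $v$.
\end{proof}

\subsection{Variation of the class $\hat\theta$}
For $a^1,\dots,a^m\in B^{>0}$ let $a^1\circ\dots\circ a^m\in U$ be the sum of the products $a^1_{i_1}\cdots a^m_{i_m}$ over pairwise distinct indices. Let $U[m]$ be the span of these elements. Then $U=\bigoplus_mU[m]$ and $\hat a\hat b=\widehat{ab}+a\circ b$. For $m\neq m'$, the spaces $\bar U[m]$ and $U[m']$ are orthogonal under (\ref{pairing}).

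By the \emph{terms} of an element of $U$ we mean its components with respect to the number and the bidegrees of the factors. We call $x\in B$ \emph{mixed} if it lies in $\bigoplus_{a,b>0}B^{a,b}$.

\begin{prop}\label{theta}
Let $\delta$ be a symmetry with $\delta v=\delta\bar v=0$. Then $[\delta,\hat\theta]$ lies in $B^1\circ B^{2d-1}$.
\end{prop}

\begin{proof}
By Proposition \ref{nomixing}, it is enough to prove this for all $\delta\in\End H^u$ of order one which kill $v$ and $\bar v$. Then $r\mapsto r'=[\delta,r]$ is a derivation of $U$ and of $\bar U$. It vanishes in the top degree $2nd$ and satisfies $\langle\bar s',r\rangle+\langle\bar s,r'\rangle=0$.

\emph{Step 1: $\hat\theta'\in U[2]$.} Consider $\End H^u$ as a module for the triple $(\hat{\bar\theta},h,\hat\theta)$. The vector $\delta$ is killed by the squares of the raising and of the lowering operator. So its component of weight $m$ in an irreducible summand of highest weight $k$ vanishes unless $(k,m)$ is $(0,0)$, $(1,\pm1)$ or $(2,0)$. Thus $\hat\theta'$ only has components of weight $-1$ and $-2$.

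For $m\ge2$ and $r\in U[m]$ of degree $2d$ we have $h\,rv=(n-m)\,rv$, while $hv=nv$. Hence $\hat\theta'\in\C\hat\theta\oplus U[2]$. As $\hat\theta^{n-1}$ annihilates $U[2]$, the equation $(\hat\theta^n)'=0$ shows that the first component is zero.

\emph{Step 2: $\hat\beta'$ has no term $x\circ z$ with $x$ mixed and $z\in B^{*,0}$.} Applying $\delta$ to (\ref{EFF}) gives
\[
\big(EF-(n-1)\big)\hat\beta'v=-\tfrac12E'F^2v .
\]
The right hand side is a holomorphic form, because $\bar U$ preserves $H^{*,0}(X^n)$.

The operators $E$ and $F$ neither change nor create tensor factors in $H^{p,q}(X)$ with $0<p<d$. So $EF$ respects the decomposition of $H^u$ by the number and the bidegrees of such factors. For a term $x\circ z$ of degree $d$ as in the claim, $(x\circ z)v$ has two such factors. In degree $(n-1)d$ these force the remaining $n-2$ factors to be $\Omega$, so $EF$ acts on this piece by $n-2$. The piece has $q>0$, so the displayed equation shows that the term vanishes.

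By the Weyl element, $\hat\alpha'$ has no term $x\circ z$ with $x$ mixed and $z\in B^{0,*}$.

\emph{Step 3: $u=(\hat\alpha\hat\beta)'$ has no component in $U[1]$ and no term in $U[2]$ with two mixed factors.} Let $s\hat\alpha$ and $t\hat\beta$ be the terms of $\hat\alpha'$ and $\hat\beta'$ which lie in $\C\hat\alpha$ and $\C\hat\beta$, respectively. The component of $u$ in $U[1]$ is $(s+t)\hat\theta$. The product $\hat\alpha^{n-1}\hat\beta^n$ annihilates all other terms of $\hat\alpha'$, and similarly with $\alpha$ and $\beta$ exchanged. So
\[
0=(\hat\alpha^n\hat\beta^n)'=n(s+t)\,\hat\alpha^n\hat\beta^n
\]
and $s+t=0$.

A term of $\hat\alpha\hat\beta'$ in $U[2]$ either has $\alpha$ as a factor, or it has the form $x\circ\alpha z$ for a term $x\circ z$ of $\hat\beta'$ with $z\in B^{*,0}$. By Step 2, one of its factors is not mixed. The same holds for $\hat\alpha'\hat\beta$.

\emph{Step 4.} Let $x\in B^j$ and $y\in B^{2d-j}$ be mixed. Then $\bar x$ and $\bar y$ annihilate $\Omega$, $\alpha\Omega\in H^{d,d}$ and $\beta\Omega\in H^{0,0}$. So $\hat{\bar x}$ and $\hat{\bar y}$ annihilate $(\alpha\circ\beta)v$, and the Leibniz rule gives $\langle(\hat{\bar x}\hat{\bar y})',\alpha\circ\beta\rangle=0$. Since $\alpha\circ\beta=\hat\alpha\hat\beta-\hat\theta$, this says $\langle\hat{\bar x}\hat{\bar y},u-\hat\theta'\rangle=0$. By Steps 1 and 3,
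\begin{equation}\label{mixed}
\langle\bar x\circ\bar y,\hat\theta'\rangle=0 .
\end{equation}
We may replace $\delta$ by its translates under $\SL_2^X$, so (\ref{mixed}) also holds for $\gamma\bar x\circ\gamma\bar y$ with $\gamma\in\SL_2^X$.

Let $2\le j<d$. All elements of $B^{2d-j}$ are mixed. The translates of the mixed elements span $\bar B^j$, since the quotient is a representation whose only weights are $\pm j$. So $\hat\theta'$ has no component in $B^j\circ B^{2d-j}$.

For $j=d$, an element $\bar x\in\bar B^d$ defines the binary form $\gamma\mapsto\langle\bar x,\gamma\alpha\rangle$ of degree $d$. It is mixed if and only if this form vanishes at the two points of $\mathbb P^1$ given by $\alpha$ and $\beta$. A general form has two distinct zeros, so a general $\bar x$ is a translate of a mixed element. Hence the quadratic form $\langle\bar x\circ\bar x,\hat\theta'\rangle$ vanishes, and $\hat\theta'$ has no component in $B^d\circ B^d$.
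\end{proof}

\subsection{Actions which fix $\hat\theta$}

\begin{lemma}\label{weights}
Let $\sltwo$ act on $H$ by symmetries commuting with $\hat\theta$.
\begin{enumerate}
\item The action normalises the spaces $\{\hat a\mid a\in B^j\}$ and their conjugates. The induced action on $B$ is by derivations.
\item If $\mu$ is the highest weight of $B$, then each $H_\lambda$ is a submodule whose weights are at most $\ell\mu$, where $\ell$ is the length of $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The action kills $v$ and $\bar v$, since they span graded pieces of $H$. It kills $\hat{\bar\theta}\bar v$, which is a multiple of $\hat\theta^{n-1}v$. So it commutes with $\hat{\bar\theta}$ and with $h$. It preserves $H^u$ by Proposition \ref{nomixing}.

The $(n-1)$-eigenspace of $h$ in $H^u$ is spanned by the $\hat av$ with $0<\deg a<2d$. This and its conjugate give the first claim. If $a,b\in B^{>0}$ and $\deg ab<2d$, then $\widehat{ab}\,v$ is the component of $\hat a\hat bv$ in that eigenspace. If $\deg ab=2d$, then $ab=\frac1n\langle\hat{\bar\theta},\hat a\hat b\rangle\theta$. So the multiplication of $B$ is equivariant.

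For (2), let $a\in B^j$ with $0<j<2d$. Under $\ad[\bar\theta,\theta]$, the operator $a$ is the sum of a part of weight $0$ and a part $a^-$ of weight $-1$, and $a^-\Omega=a\Omega$. We also put $\theta^-=\theta$, which has weight $-2$. Let $a^{(k)}$ act on $H_\lambda$ by $\sum_{i:\lambda_i=k}a^-_i$. The numbers $k^{2-2d}$ are distinct. So by (\ref{commutators}), $a^{(k)}$ is an eigencomponent of $\hat a$ under $\ad h$, up to the factor $k^{1-j/2}$. Hence $a\mapsto a^{(k)}$ is equivariant.

In particular, the action commutes with the operators $[\overline{\theta^{(k)}},\theta^{(k)}]$. Their joint eigenspace with eigenvalues $m_k(\lambda)$ is $\C v_\lambda$, so $v_\lambda$ is invariant. By induction on the number of tensor factors different from $\Omega$, the space $H_\lambda$ is spanned by products of at most $\ell$ operators $a^{(k)}$ applied to $v_\lambda$. This proves (2).
\end{proof}

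\section{Geometric constraints}

\begin{definition}\label{bochnerdef}
Let $\cX$ be a variety or a quotient stack of dimension $N$ with trivial canonical bundle. Let $\sltwo$ act on $H=H(\cX)$ by symmetries. Denote by $\cC\subset\End H$ the unital algebra generated by the elements of weight $-j$ in $R^j$ and of weight $j$ in $\bar R^j$, for all $j$. We speak of a \emph{Bochner action} if the following hold.
\begin{itemize}
\item[(B1)] The weights of $R^j$ lie in $\{-j,-j+2,\dots,j\}$.
\item[(B2)] The highest weight of $H$ is $N$, and it has multiplicity one.
\item[(B3)] If an element of $\cC$ vanishes on the submodule $S\subset H$ generated by the highest weight space, then it is zero.
\end{itemize}
\end{definition}

These conditions are preserved under conjugation by degree preserving automorphisms of $H$ which normalise $R$ and $\bar R$.

\begin{prop}\label{bochner}
The Lefschetz action of a variety $Y$ with trivial canonical bundle is a Bochner action. Moreover, $\langle\bar r,r\rangle\neq0$ for every non-zero invariant $r\in R^2(Y)$.
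\end{prop}

\begin{proof}
Conditions (B1) and (B2) are clear, and $S$ is spanned by the powers of the K\"ahler class. Let $\kappa$ be the Ricci-flat form in this class. The algebra $\cC$ is generated by holomorphic polyvector fields and holomorphic forms. These are parallel by the Bochner principle; see \cite{Bea}. So every $c\in\cC$ is induced by a parallel endomorphism $c_0$ of the bundle $\bigoplus_p\Omega_Y^p$.

Suppose that $c$ vanishes on $S$. The forms $(c_0\otimes1)\kappa^p$ are parallel, hence harmonic, and their classes are zero. So they vanish. In a unitary coframe, $\kappa^p$ is a non-zero multiple of $\sum_{|I|=p}e_I\wedge\bar e_I$. Thus $c_0e_I=0$ for all $I$, which proves (B3).

An invariant $r\in R^2$ lies in $H^1(T_Y)$, and $r\Omega\in H^{N-1,1}$ is primitive. The operator $\bar r$ is a derivation of the cup product, and $r\Omega\cup\bar\Omega=0$. Therefore
\[
\langle\bar r,r\rangle\int_Y\Omega\cup\bar\Omega=-\int_Yr\Omega\cup\overline{r\Omega},
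\]
which is non-zero by the Hodge--Riemann relations.
\end{proof}

The following observation will be used twice.

\begin{lemma}\label{wedge}
Let $W$ be an $\sltwo$-module such that the weights of $\bigwedge^2W$ lie in $\{0,\pm2\}$. Then either all weights of $W$ are $\pm1$, or $W$ is the sum of a trivial module and at most one three-dimensional irreducible module.
\end{lemma}

\begin{proof}
All weights of $W$ have the same parity, and the sum of the two largest ones is at most two.
\end{proof}

\section{Applications}

\subsection{Symmetric quotients}
Theorem \ref{symthm} holds for surfaces by \cite{BKR} and \cite{Hai}, and in odd dimension by \cite[Sect.\ 5.4]{KS}. So we return to the setting of Section \ref{symsect} and assume that $\Db(\cS^nX)\cong\Db(Y)$ for a variety $Y$. By Lemma \ref{transport} and Proposition \ref{bochner}, there is a Bochner action $\sigma$ on $H$. Also $[\bar R^1,R]\subset R$ by Lemma \ref{basic}.

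\begin{lemma}\label{normalise}
There is a Bochner action on $H$ which commutes with $\hat\theta$.
\end{lemma}

\begin{proof}
Let $q=h^1(\reg_X)$. If $q=0$, then $\sigma$ commutes with $\hat\theta$ by Proposition \ref{theta}. So let $q>0$.

For degree reasons $R^1=\{\hat\xi\mid\xi\in B^1\}$. As a Clifford module, $H=\bigwedge R^1\otimes H_{\rm rel}$, where $H_{\rm rel}$ is the common kernel of $\bar R^1$. The products $\hat\xi\hat{\bar\eta}$ with $\xi,\eta\in B^1$ span a Lie algebra of symmetries $\fc\cong\mathfrak{gl}(R^1)$, acting on the first factor. We can write $\sigma=\sigma_0+c$, where $\sigma_0$ acts on $H_{\rm rel}$ and $c\colon\sltwo\to\fc$ is a homomorphism.

We have $[\hat\xi\hat{\bar\eta},\hat\theta]=\hat\xi\hat y$, where $y\Omega=\bar\eta\bar\Omega$, and $y$ runs through $B^{2d-1}$ as $\eta$ varies. So $[\fc,\hat\theta]+\C\hat\theta$ contains $B^1\circ B^{2d-1}$. By Proposition \ref{theta}, the stabiliser of the line $\C\hat\theta$ in $\sltwo\times\fc$ surjects onto $\sltwo$. By Levi's theorem there is an action $\sigma'=\sigma_0+c'$ which commutes with $\hat\theta$.

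It remains to show that the weights of $\sigma'$ on $R^1\cong B^1$ are $\pm1$. Then $c'$ is conjugate to $c$ under $\GL(R^1)$, and $\sigma'$ is a Bochner action.

The actions $\sigma$ and $\sigma'$ agree on the centraliser $R_{\rm rel}$ of $\bar R^1$ in $R$. By Lemma \ref{weights}(1), the map $\xi\wedge\eta\mapsto n\widehat{\xi\eta}-\hat\xi\hat\eta$ is a $\sigma'$-equivariant embedding $\bigwedge^2B^1\to R^2_{\rm rel}$. So Lemma \ref{wedge} applies to $B^1$, and we must exclude its second case.

Let $\bar\eta_1,\dots,\bar\eta_{2q}$ be a basis of $\bar B^1$, and set
\[
\theta_0=[\bar\eta_1,[\dots[\bar\eta_{2q},\theta]\dots]]\in B^{2d-2q}.
\]
This element is $\sigma'$-invariant and commutes with $\bar B^1$. It is non-zero, since $\theta_0\Omega=\bar\eta_1\cdots\bar\eta_{2q}\bar\Omega$ and $B^1$ kills $\bar\Omega$. If $q<d$, then $\xi\mapsto n\widehat{\xi\theta_0}-\hat\xi\hat\theta_0$ embeds $B^1$ equivariantly into a piece of $R_{\rm rel}$ of odd degree. By (B1) its weights are odd.

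If $q=d$, then $X$ is an abelian variety and $B=\bigwedge B^1$. The highest weight of $c$ on $\bigwedge R^1$ is $d$, so that of $\sigma_0$ is $(n-1)d$. Let $\mu$ be the highest weight of $\sigma'$ on $B\cong\bigwedge R^1$. Lemma \ref{weights}(2) gives $(n-1)d+\mu\le n\mu$, that is, $\mu\ge d\ge4$. In the second case of Lemma \ref{wedge} we would have $\mu\le2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{symthm}]
Take an action as in Lemma \ref{normalise}. By (B1) and the invariant perfect pairing $B^j\times B^{2d-j}\to\C\theta$, the weights of $B^j$ are at most $\min(j,2d-j)$. By (B2) and Lemma \ref{weights}(2), the weight $d$ occurs in $B^d$, and $S\subset H^u$.

Choose $t\in B^d$ of weight $-d$ and $\bar s\in\bar B^d$ of weight $d$ with $\bar st\Omega=\Omega$. Then $\hat t$ and $\hat{\bar s}$ belong to $\cC$. We have $t^2=0$, because $B^{2d}$ has weight zero. So $e=[\bar s,t]\in\End V$ satisfies $e\Omega=\Omega$ and $e\,t\Omega=-t\Omega$.

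Let $f$ be the monic polynomial of least degree with $f(\ad e)(t)=0$. Applying this operator to $\Omega$ gives $f(-2)=0$. The element
\[
f\big(\ad[\hat{\bar s},\hat t]\big)(\hat t)\in\cC
\]
vanishes on $H^u$, so it is zero by (B3). By Lemma \ref{sectors}, it acts on $H_{(n)}=V$ as $n^{1-d/2}f(n^{2-d}\ad e)(t)$. Hence $f(z)$ divides $f(n^{2-d}z)$. It follows that all the numbers $-2\,n^{(2-d)k}$ with $k\ge0$ are roots of $f$, which is impossible.
\end{proof}

\subsection{Generalised Kummer stacks}\label{kummersect}
Let $A$ be an abelian variety of even dimension $d\ge4$, and let $G$ and $\Lambda$ be as in Theorem \ref{kumthm}. Put $Z=A\otimes\Lambda$, $\cX=[Z/G]$ and $W=R^1(A)$. Then $H(A)$ is the spinor module of $W\oplus\bar W$.

An invariant scalar product on $\Lambda_{\mathbb R}$ identifies $R^1(Z)$ with $W\otimes_{\mathbb R}\Lambda_{\mathbb R}$. The fixed loci of non-trivial elements have codimension at least four, so $R^2(\cX)=R^2(Z)^G$. By irreducibility, this space is $\bigwedge^2W$. Here $\xi\wedge\eta$ corresponds to $\sum_i(\xi\otimes b_i)(\eta\otimes b_i)$ for any orthonormal basis $(b_i)$.

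Let $r(g)$ be the rank of $\Lambda^g$. If $b$ is orthogonal to $\Lambda^g$, then $b$ lies in the image of $1-g$, so $\xi\otimes b$ acts by zero on $\HH_*(Z,g)$. If $b$ is fixed by $g$, then $\xi\otimes b$ acts by its restriction to $Z^g$. Each component of $Z^g$ is a translate of $A\otimes\Lambda^g$. An orthonormal basis of $\Lambda^g_{\mathbb R}$ identifies its cohomology, with its real structure, with $H(A)^{\otimes r(g)}$. On this space $\xi\wedge\eta$ acts by $\sum_i(\xi\eta)_i$. Consequently, $R^2(\cX)$ and $\bar R^2(\cX)$ generate the Lie algebra
\begin{equation}\label{llv}
\fl=\mathfrak{so}(W\oplus\bar W)=\textstyle\bigwedge^2W\oplus\mathfrak{gl}(W)\oplus\bigwedge^2\bar W,
\end{equation}
and the sector of $g$ is an $\fl$-submodule of a sum of copies of $H(A)^{\otimes r(g)}$.

\begin{proof}[Proof of Theorem \ref{kumthm}]
If $\dim A$ is odd, an element of determinant $-1$ fixes the origin and changes the sign of the volume form, so \cite[Sect.\ 5.3]{KS} applies. Let $d=\dim A$ be even and assume that $\Db(\cX)\cong\Db(Y)$.

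The Lefschetz action $\sigma$ of $Y$ normalises $\fl$ and preserves its grading. As $\fl$ is simple, there is a homomorphism $\rho\colon\sltwo\to\mathfrak{gl}(W)\subset\fl$ such that $\sigma-\rho$ commutes with $\fl$. By (B1), Lemma \ref{wedge} applies to $W$.

In its second case, the space of invariants $W_0$ has codimension at most three. It then contains a non-zero $\xi\in R^{0,1}(A)$, which satisfies $\langle\bar\xi,\xi\rangle=0$. It also contains an $\eta$ which is independent of $\xi$ and satisfies $\langle\bar\xi,\eta\rangle=0$. The invariant $r=\xi\wedge\eta$ has $\langle\bar r,r\rangle=0$, contradicting Proposition \ref{bochner}.

So the weights of $W$ are $\pm1$. Let $W_-\subset W$ and $\bar W_+\subset\bar W$ be the spaces of weight $-1$ and $1$, respectively. They are dual to each other and have dimension $d$. The algebra $\cC$ contains $\bigwedge^2W_-$ and $\bigwedge^2\bar W_+$, hence $\mathfrak{so}(W_-\oplus\bar W_+)$.

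Choose $\xi\in W_-$ and $\bar\eta\in\bar W_+$ with $\langle\bar\eta,\xi\rangle=1$. The element $u=\bar\eta\xi-\xi\bar\eta$ of this Lie algebra is an involution of $H(A)$. So $z=\exp(\pi iu)\in\cC$ acts on the sector of $g$ by $(-1)^{r(g)}$. It commutes with $\fl$ and with $\sigma-\rho$, hence with $\sigma$. By (B2) it is a scalar on $S$, and by (B3) it is a scalar on $H(\cX)$. But every sector is non-zero and $(-1)^{r(1)-r(g)}=\det g$. This contradicts $G\not\subset\SL(\Lambda)$.
\end{proof}

\begin{remark}\label{noresolution}
The following standard construction shows that such results cannot be deduced from the singularities alone. Let $A$ be an abelian surface and $n$ an odd prime. For the root lattice $\Lambda$ of $\sym_n$, the dual of $A\otimes\Lambda$ is $Z=\hat A^n/\hat A$. The Poincar\'e bundle is linearised, so $[Z/\sym_n]$ is derived equivalent to $\cK_{n-1}A$ by \cite{Plo}, hence to the generalised Kummer variety.

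On the other hand, let $t\in\hat A$ have order $n$. The class of $(t,2t,\dots,nt)$ has stabiliser $\Z/n\Z$, whose non-trivial elements have age $n-1\ge2$. So $Z/\sym_n$ has a terminal quotient singularity and admits no crepant resolution.
\end{remark}

\subsection{Kummer stacks}
Let $A$ and $A'$ be abelian varieties of even dimension $d\ge4$, and let $\Phi\colon\Db([A/\iota])\to\Db([A'/\iota])$ be an equivalence. We have $H([A/\iota])=H^{\rm ev}(A)\oplus\C^{A[2]}$. By Section \ref{kummersect} with $\Lambda=\Z$, the first summand is generated by the volume form under $R^2$. The second consists of the classes of degree zero which are killed by $R^2$. So $\Phi_*$ respects the decomposition and induces an isomorphism $\varphi\colon H^{\rm ev}(A)\to H^{\rm ev}(A')$.

\begin{lemma}\label{integral}
The map $\varphi$ identifies $H^{\rm ev}(A,\Z)$ with $H^{\rm ev}(A',\Z)$.
\end{lemma}

\begin{proof}
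Let $\Res$ be the forgetful functor and $\Inf$ its adjoint. The Fourier--Mukai transform $\Res\circ\Phi\circ\Inf\colon\Db(A)\to\Db(A')$ acts on even cohomology by $2\varphi$.

The kernel of $\Phi$ also defines a map on topological equivariant K-theory. We claim that
\[
\ch\Res\Phi(x)=\varphi(\ch\Res x)\qquad\text{for all }x\in K^0_\iota(A).
\]
We have just seen this for $x$ in the image of $\Inf$. For algebraic classes it follows from $\Res_*\Phi_*=\varphi\Res_*$. By the localisation theorem \cite{AS}, the image of $\Inf$ and the equivariant skyscraper sheaves at the points of $A[2]$ span $K^0_\iota(A)\otimes\mathbb Q$. This proves the claim.

The Chern character identifies $K^0(A)$ with $H^{\rm ev}(A,\Z)$. This ring is generated by pull-backs of the line bundle $\reg(0)$ along continuous homomorphisms to an elliptic curve. These bundles are equivariant, so $\Res$ is surjective. Hence $\varphi$ is integral, and so is its inverse.
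\end{proof}

\begin{proof}[Proof of Theorem \ref{torelli}]
Derived equivalent Kummer stacks have the same dimension. By \cite{Ste}, \cite{HLOY} and \cite{KS}, it remains to show that $\Db(A)\cong\Db(A')$ in the situation above.

The lattice $\Gamma=H_1(A,\Z)\oplus H^1(A,\Z)=H_1(A\times\hat A,\Z)$ carries the natural unimodular quadratic form. It acts on $H(A)$ by contraction and cup product, and $\Gamma_\C=W\oplus\bar W$ is its Hodge decomposition. By Orlov's theorem \cite{Orl}, in the form of \cite[Thm.\ 2.1]{Ste}, it suffices to find a Hodge isometry $\Gamma\cong\Gamma'$.

The map $\varphi$ is real and intertwines the actions of $R^2$. So it identifies the Lie algebras $\fl$ and $\fl'$ of (\ref{llv}). They are of type $D_{2d}$ with $2d>4$, so this isomorphism is conjugation by a similitude $f\colon\Gamma_\C\to\Gamma'_\C$. It takes $\bigwedge^2W$ to $\bigwedge^2W'$, so $f(W)=W'$.

Let $\fl_\Z\subset\fl$ be the Lie ring of elements which preserve $H^{\rm ev}(A,\Z)$. Choose a basis $e_i$ of $H^1(A,\Z)$ with dual basis $e_i^*$. The operators $e_ie_j$, $e_i^*e_j^*$ and $e_ie_j^*$ with $i\neq j$ are root vectors. Looking at matrix entries in the monomial basis, we see that $\fl_\Z$ is spanned by these root vectors and by diagonal elements on which all roots are integral. So $[\fl_\Z,\fl_\Z]$ is the Lie ring generated by the root vectors.

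The root vectors preserve $\Gamma$, and every off-diagonal matrix unit of $\End\Gamma$ is, up to sign, a product of two of them. Thus $[\fl_\Z,\fl_\Z]$ generates the ring $\End\Gamma$. By Lemma \ref{integral}, conjugation by $f$ takes $\End\Gamma$ to $\End\Gamma'$. After rescaling, we therefore have $f(\Gamma)=\Gamma'$.

Both lattices are unimodular, so $f$ multiplies the quadratic form by $\pm1$. If the sign is negative, we compose $f$ with the automorphism $(1,-1)$ of $\Gamma$, which preserves $W$ and changes the sign of the form.
\end{proof}

\appendix
\section{The action on cyclic sectors}

\begin{proof}[Proof of Lemma \ref{sectors}]
A permutation $g$ is conjugate to $g^{-1}$ by an element which preserves each cycle and hence acts trivially on the fixed locus. So conjugation on the sector of $g$ is the usual conjugation on $H(X^\ell)$. By the K\"unneth formula, it is enough to treat a $k$-cycle $g$ acting on $Z=X^k$.

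Let $C_k$ be the circle subdivided into $k$ edges. The derived intersection of $\Delta$ and $\Gamma_g$ parametrises points $x_1,\dots,x_k$ together with paths from $x_i$ to $x_{i+1}$, the indices being taken modulo $k$. It is therefore the derived mapping space ${\rm Map}(C_k,X)$. The class $a_i$ acts on $\HH_*(Z,g)$ through the copy of $\reg_{\Delta_X}$ attached to the $i$-th edge, and all the $a_i$ act in the same way. Contracting all edges but one gives an isomorphism
\[
\nu\colon\HH_*(X)\to\HH_*(Z,g)
\]
under which every $a_i$ acts as $a$.

The restriction $\rho\colon\HH_*(Z,g)\to\HH_*(Z^g)=\HH_*(X)$ is induced by the covering $C_k\to C_1$. Hence $\rho\nu$ is induced by a self-map of the circle of degree $k$. This is the $k$-th power operation on Hochschild homology. Under the untwisted HKR isomorphism $I$ it is multiplication by $k^p$ on $H^q(X,\Omega^p)$; see \cite{McC} for rings and \cite{Wei} for the decomposition on schemes.

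Let $I_K=\sqrt{\td}\cdot I$ be the twisted isomorphism, and define
\[
\Theta=k^{(p-q)/2}\circ I_K\circ\nu^{-1}\colon\HH_*(Z,g)\to V .
\]
Then
\[
I_K\circ\rho=\sqrt{\td}\circ k^{(p+q)/2}\circ\sqrt{\td}^{\,-1}\circ\Theta .
\]
So $\Theta$ differs from $I_K\circ\rho$ by a real, degree preserving automorphism of $V$. A class $a\in B^j$ lowers $p-q$ by $j$. Under $\Theta$, each $a_i$ therefore acts as $k^{-j/2}a$, and their sum acts as $k^{1-j/2}a$.
\end{proof}

\end{document}
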